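# A short proof that the polylogarithm of a totally real field is the Shintani class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannai, Bekki, Hagihara, Ohshita, Yamada and Yamamoto proved that the de Rham realization of the equivariant polylogarithm of a totally real field of degree $g$ is $(-1)^g$ times the de Rham Shintani class. We give a short proof, including the existence and uniqueness of the polylogarithm. It reduces the theorem to a finite-dimensional complex spanned by monomials, and uses Hodge theory only with constant coefficients.

## 1. Introduction

**Previous results.** Huber and Kings [12] constructed the polylogarithm of a commutative group scheme. Bannai, Hagihara, Yamada and Yamamoto described its Hodge realization on $\mathbb G_m^g$ in [4], and constructed the Shintani generating class of a totally real field in [2, 3]. The main theorem of [1] (Theorem 5.10, together with Proposition 4.14) identifies the equivariant polylogarithm with the de Rham form of that class. I know of no other proof of it. De Mello Bezerra [10] recently proved a different comparison, for the topological polylogarithm specialized at torsion points.

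The proof in [1] starts from the Huber–Kings vanishing theorem and Saito's localization sequence for admissible variations. It puts a mixed Hodge structure on equivariant cohomology, degenerates a spectral sequence by weights, and computes extension groups. It then characterizes the Shintani class by two conditions, using a logarithmic Čech–de Rham comparison.

**What is new.** We replace these steps by two observations.

1. The Bochner–Martinelli form $\beta$ has top holomorphic degree, so it is closed for the connection of the logarithm sheaf. Together with the translation-invariant forms, it gives a finite model of the filtered de Rham complex.
2. In this model the residue is injective on equivariant classes of weight $\le0$ and degree $2g-1$. The Shintani class has weight $\le0$ for a formal reason. So one residue computation proves the theorem.

The argument works at every level $N\ge g$, whereas [1] assumes $g\mid N$.

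Comparing residues is also the last step in [1]. Computing the cohomology of the logarithm sheaf by a Koszul complex is standard (cf. [6]). The external inputs are Dirichlet's unit theorem, the Cauchy and Bochner–Martinelli formulas, and statement (H) below. The Shintani cocycle of [2, 3] enters as a definition. The proof uses no lemma of [1].

## 2. Definitions and statement

Let $K$ be a totally real field of degree $g$, with an ordered set $I$ of real embeddings. Let $\Delta\cong\mathbb Z^{g-1}$ be its group of totally positive units. The groups in [1] are products over representatives of the narrow ideal classes, so we fix one fractional ideal $\mathfrak a$. Section 4 checks that our definitions agree with those of [1].

### 2.1. The logarithm sheaf

Put $T=\operatorname{Hom}(\mathfrak a,\mathbb C^\times)$ and $U=T\setminus\{1\}$. A unit $\varepsilon\in\Delta$ acts on the characters of $T$ by $t^\alpha\mapsto t^{\varepsilon\alpha}$.

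Choose a totally positive $\mathbb Z$-basis $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_g)$ of $\mathfrak a$. To get one, complete a primitive totally positive $\alpha_1$ to a basis, and add large multiples of $\alpha_1$ to the other vectors. Put $t_j=t^{\alpha_j}$ and $z_j=t_j-1$. The coordinates $z$ make $U$ a Zariski open subset of $\mathbb C^g\setminus\{0\}$.

Near $1$, define functions $\ell_\tau$ vanishing at $1$ by $\log t^\alpha=\sum_{\tau\in I}\alpha^\tau\ell_\tau$. The forms $\omega_\tau=d\ell_\tau$ and the functions $\operatorname{Re}\ell_\tau$ extend to $T$, as linear combinations of the $d\log t_j$ and the $\log|t_j|$ respectively.

Fix $N\ge g$ and put
$$R=\mathbb C[u_\tau:\tau\in I]/(\text{degree}>N),\qquad v=\prod_\tau u_\tau,$$
$$\ell=\sum_\tau u_\tau\ell_\tau,\qquad \theta_\tau=u_\tau\omega_\tau,\qquad \theta=\sum_\tau\theta_\tau .$$
Let $R_{\mathbb R}$ be the real subalgebra generated by the $2\pi i\,u_\tau$. A unit $\varepsilon$ multiplies $\omega_\tau$ by $\varepsilon^\tau$, and by definition it multiplies $u_\tau$ by $(\varepsilon^\tau)^{-1}$. Thus $v$, $\ell$ and the $\theta_\tau$ are invariant.

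The sheaf $\mathcal Log^N$ is $R\otimes\mathcal O_T$ with the connection $\nabla=d+\theta\wedge$. Near $1$ we have $\nabla=e^{-\ell}\circ d\circ e^{\ell}$, and the real horizontal sections are $e^{-\ell}R_{\mathbb R}$.

### 2.2. Cohomology

Let $X$ be a smooth compactification of $U$ with simple normal crossing boundary, given locally by $w_1\cdots w_h=0$. Burgos's algebra $E_X$ consists of the forms on $U$ that are, locally on $X$, polynomials in $\log|w_j|$, $dw_j/w_j$ and $d\bar w_j/\bar w_j$, with smooth forms as coefficients.

Let $P_m$ be the part of polynomial degree $\le m$. The weight filtration $W$ is the décalage of $P$: a $q$-form $x$ lies in $W_m$ if $x\in P_{m-q}$ and $dx\in P_{m-q-1}$. Let $F^p$ be the part of holomorphic degree $\ge p$, and write $F^pW_m=F^p\cap W_m$. Both filtrations are multiplicative.

As in [8, §1], let $E$ be the directed union of all the $E_X$. The group $\Delta$ acts on $E$ and preserves its filtrations. We have $\omega_\tau\in F^1W_2E$ and $\operatorname{Re}\ell_\tau\in W_2E$.

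We use Burgos's theorem [7] that $E_X$ is a mixed Hodge complex for $U$, in its usual form after décalage ([5, §3], [9, §4]):

> **(H)** We have $H^q(E_X)=H^q(U,\mathbb C)$. Inclusion identifies $H^q(F^pW_mE_X)$ with the subspace $F^pW_mH^q(U,\mathbb C)$ of Deligne's mixed Hodge structure. The same holds for $E$.

Let $A=R\otimes E$, with differential $\nabla$. With $k$ running over multi-indices, put
$$W_mA=\bigoplus_k u^k\,W_{m+2|k|}E,\qquad F^pA=\bigoplus_k u^k\,F^{p+|k|}E. \tag{1}$$
The real structure is
$$A_{\mathbb R}=e^{-\lambda}(R_{\mathbb R}\otimes E_{\mathbb R}),\qquad \lambda=\sum_\tau u_\tau\operatorname{Re}\ell_\tau,$$
where $E_{\mathbb R}$ denotes the real forms in $E$. All these are $\Delta$-stable subcomplexes. Since $e^{\pm\lambda}\in W_0A$, the complex $W_0A_{\mathbb R}=W_0A\cap A_{\mathbb R}$ is a real form of $W_0A$.

Multiplication by $\theta$ raises the degree in $u$, and this degree is bounded. Filtering by it gives the following principle.

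> **(D)** An inclusion of complexes of $R$-valued forms, whose underlying spaces are graded by degree in $u$, is a quasi-isomorphism for $\nabla$ if it is one for $d$.

Write $H^q_\Delta$ for the group hypercohomology of $\Delta$. By (H) and (D), $A$ is quasi-isomorphic to the complex of all smooth $R$-valued forms on $U$. Hence
$$H^q_{\rm dR}(U/\Delta,\mathcal Log^N)=H^q_\Delta(A).$$
The equivariant Deligne–Beilinson cohomology is
$$H^q_{\mathscr D,N}=H^q_\Delta\Bigl(\operatorname{Cone}\bigl(W_0A_{\mathbb R}\oplus F^0W_0A\xrightarrow{\,x-y\,}W_0A\bigr)[-1]\Bigr). \tag{2}$$
The de Rham realization $\rho\colon H^q_{\mathscr D,N}\to H^q_\Delta(A)$ is induced by projection to $W_0A_{\mathbb R}\subset A$.

### 2.3. The residue

Let $\Sigma$ be a small sphere around $1$. For a $\nabla$-closed form $x$ of degree $2g-1$, put
$$\operatorname{res}(x)=(2\pi i)^{-g}\int_\Sigma e^{\ell}x\ \in R.$$
Since $e^\ell$ is parallel transport to the fibre at $1$, this is the boundary map of the localization sequence. It is $\Delta$-equivariant, because $\Delta$ fixes $\ell$ and the local homology class of $\Sigma$. The residue of an equivariant class is the residue of its underlying class.

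As $\ell-\lambda=\sum_\tau iu_\tau\operatorname{Im}\ell_\tau$, closed forms in $A_{\mathbb R}$ have residues in $(2\pi i)^{-g}R_{\mathbb R}$.

The Bochner–Martinelli form is
$$\beta=\partial\log\|z\|^2\wedge\bigl(\bar\partial\partial\log\|z\|^2\bigr)^{g-1}.$$
It is closed, because $\bar\partial\partial\log\|z\|^2$ is pulled back from $\mathbb P^{g-1}$.

For $f$ holomorphic near $z=0$, the Cauchy and Bochner–Martinelli formulas [11, Ch. 5 §1 and Ch. 3 §1] state that
$$\int_\Sigma\Bigl[f\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_g}{z_g}\Bigr]=(2\pi i)^gf(0),\qquad \int_\Sigma f\beta=\pm(2\pi i)^gf(0). \tag{3}$$
The bracket denotes the class of degree $2g-1$ given by this Čech $(g-1)$-cocycle for the cover by the sets $\{z_j\ne0\}$. We orient $\Sigma$ so that the first formula has a plus sign, which is the convention of [1, §5.2]. The other sign depends only on $g$ and plays no role.

### 2.4. The Shintani class

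The sets $\{t^a\neq1\}$, for $a\in\mathfrak a$ primitive and totally positive, cover $U$. For a $g$-tuple $\mathbf a$ of such elements, put
$$\mathcal G_{\mathbf a}=\operatorname{sgn}(\mathbf a)\,\frac{\sum_{\gamma\in\Pi_{\mathbf a}\cap\mathfrak a}t^\gamma}{\prod_j(1-t^{a_j})},\qquad \operatorname{sgn}(\mathbf a)=\operatorname{sgn}\det(a_j^\tau).$$
Here $\Pi_{\mathbf a}$ consists of the $x\in\mathbb R^I$ with $x-(0,\dots,0,\delta)\in\sum_j[0,1)a_j$ for all small $\delta>0$. If the $a_j$ are independent, it is a half-open parallelepiped and a fundamental domain for $\sum_j\mathbb Za_j$. The invariant Čech cocycle $\mathcal G=(\mathcal G_{\mathbf a})$ defines the Shintani generating class [2, 3].

The form $\Omega=\operatorname{sgn}(\boldsymbol\alpha)\,d\log t_1\wedge\dots\wedge d\log t_g$ is $\Delta$-invariant, and holomorphic $g$-forms are $\nabla$-closed. So $\mathcal G\Omega$ defines a class $s\in H^{2g-1}_\Delta(A)$. The *de Rham Shintani class* is
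$$\mathcal S=v\,s.$$

### 2.5. The theorem

**Theorem.** *Let $N\ge g$.*

**(a)** *The map $\operatorname{res}\circ\rho$ sends $H^{2g-1}_{\mathscr D,N}$ onto $\mathbb Rv$. It is injective if $g\nmid N+1$. For every $g$ it induces an isomorphism $\varprojlim_N H^{2g-1}_{\mathscr D,N}\cong\mathbb Rv$.*

**(b)** *Every $x\in H^{2g-1}_{\mathscr D,N}$ with $\operatorname{res}\rho(x)=v$ satisfies $\rho(x)=(-1)^g\mathcal S$.*

The polylogarithm $\mathbf{pol}=(\mathbf{pol}^N)_N$ is by definition the element of the limit with residue $v$. Therefore
$$\rho(\mathbf{pol}^N)=(-1)^g\mathcal S\qquad\text{for all }N\ge g.$$
Moreover, $\rho$ is injective in the limit and whenever $g\nmid N+1$. For $g\ge2$ this includes all the levels considered in [1]. For $g=1$, injectivity holds only in the limit (see §4).

## 3. Proof

### Step 1. A finite model

For $J\subset I$, write $\omega_J$ and $\theta_J$ for the corresponding wedge products. Put
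$$C=\bigoplus_{J\subset I}R\,\omega_J,\qquad B=C\oplus R\beta .$$
On $C$ the differential is $\theta\wedge$. The form $\beta$ is closed of bidegree $(g,g-1)$, so $\theta\wedge\beta=0$ and $\nabla\beta=0$. Thus $B$ is a direct sum of two complexes.

Give $u^k\omega_J$ the weight $2|J|-2|k|$, and give $u^k\beta$ the weight $2g-2|k|$. The differential preserves weight. Subscripts on $B$ and $C$ will refer to weight.

**Lemma 1.** *There are inclusions*
$$B\subset A,\qquad B_{\le2p}\subset W_{2p}A,\qquad B_0\subset F^0W_0A,$$
*and they are quasi-isomorphisms.*

*Proof.* Compactify $U$ by the blow-up of $\mathbb P^g$ at $z=0$. Near the exceptional divisor or the hyperplane at infinity, with local equation $w=0$, the function $\|z\|^2$ is $|w|^{\pm2}$ times a smooth positive function. So $\partial\log\|z\|^2\in P_1$, and $\bar\partial\partial\log\|z\|^2$ is smooth. Hence $\beta\in F^gW_{2g}E$. Since $\omega_J\in F^{|J|}W_{2|J|}E$, the inclusions follow from (1).

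By Mayer–Vietoris, removing a point from the noncompact manifold $T$ adds exactly one class to its cohomology, detected by integration over $\Sigma$. So pullback gives an isomorphism of mixed Hodge structures
$$H^*(T)\oplus H^{2g-1}(\mathbb C^g\setminus\{0\})\cong H^*(U).$$
The left side has a basis consisting of the $\omega_J$, of type $(|J|,|J|)$, and $\beta$, of type $(g,g)$. Apply (H) to the coefficient of each $u^k$. This shows that the three inclusions are quasi-isomorphisms for $d$, and (D) finishes the proof. ∎

### Step 2. The invariant monomials

Write $N=ng+r$ with $n\ge1$ and $0\le r<g$. Let $\Lambda\subset C$ be the exterior algebra over $\mathbb C$ on the $\theta_\tau$.

**Lemma 2.** *We have $H^*_\Delta(C_0)=0$ and $H^*_\Delta(C_{\le0})=H^*_\Delta(v^n\Lambda)$. The latter vanishes in degrees $\ge g+r$, and so in degrees $\ge 2g-1$.*

*Proof.* The complex $C$ is a direct sum of eigencomplexes for $\Delta$. Those with nontrivial character have zero hypercohomology, because an abelian group acts trivially on its own hypercohomology. So we may pass to invariants.

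A unit $\varepsilon$ acts on $u^k\omega_J$ by $\prod_\tau(\varepsilon^\tau)^{1_J(\tau)-k_\tau}$. By Dirichlet's unit theorem, this character is trivial exactly when $k_\tau-1_J(\tau)$ is an integer $j$ independent of $\tau$. The monomial then has weight $-2gj$, and for $j\ge0$ it equals $v^j\theta_J$. Hence
$$C_0^\Delta=\Lambda,\qquad C_{\le0}^\Delta=\Lambda\oplus v\Lambda\oplus\dots\oplus v^n\Lambda .$$
For $j<n$, the summand $v^j\Lambda$ is a full exterior algebra. Its differential is multiplication by the nonzero vector $\theta$, so it is acyclic. The last summand lies in degrees $\le r$, and $\Delta$ has cohomological dimension $g-1$. ∎

### Step 3. The residue in weight $\le0$

Let $R_{\ge g}$ and $R_g$ be the spans of the $u^k$ with $|k|\ge g$ and $|k|=g$ respectively. By Lemma 1, the complex of $\Delta$-modules $Q=W_0A/C_{\le0}$ has cohomology only in degree $2g-1$, where
$$H^{2g-1}(Q)=H^{2g-1}(W_0A)/H^{2g-1}(C_{\le0})=R_{\ge g}\,\beta .$$
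Closed forms in $C$ extend across $1$, so they have residue zero. By (3), $\operatorname{res}(u^k\beta)=\pm u^k$. So the residue identifies $H^{2g-1}(Q)$ with $R_{\ge g}$ as a $\Delta$-module.

It follows that $H^q_\Delta(Q)$ is zero for $q<2g-1$ and equals $R_{\ge g}^\Delta$ for $q=2g-1$. The same argument applies to $F^0W_0A/C_0$, with $R_g$ in place of $R_{\ge g}$. The long exact sequences and Lemma 2 now give
$$V:=H^{2g-1}_\Delta(W_0A)\xrightarrow[\ \sim\ ]{\operatorname{res}}R_{\ge g}^\Delta, \tag{4}$$
$$V^0:=H^{2g-1}_\Delta(F^0W_0A)\xrightarrow[\ \sim\ ]{\operatorname{res}}R_g^\Delta=\mathbb Cv, \tag{5}$$
$$H^{2g-2}_\Delta(W_0A)=H^{2g-2}_\Delta(v^n\Lambda). \tag{6}$$

### Step 4. Proof of (a)

By (4) and (5), $V^0$ is a line in $V$. The group $V_{\mathbb R}=H^{2g-1}_\Delta(W_0A_{\mathbb R})$ is a real form of $V$. The injective map (4) sends it into the real form $(2\pi i)^{-g}R_{\mathbb R}$ of $R$. Taking imaginary parts shows that an element of $V$ is real exactly when its residue lies in $(2\pi i)^{-g}R_{\mathbb R}$. That space meets $\mathbb Cv$ in $\mathbb Rv$, so the residue identifies $V_{\mathbb R}\cap V^0$ with $\mathbb Rv$.

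Using (6), the long exact sequence of the cone (2) therefore gives an exact sequence
$$H^{2g-2}_\Delta(v^n\Lambda)\longrightarrow H^{2g-1}_{\mathscr D,N}\xrightarrow{\ \operatorname{res}\circ\rho\ }\mathbb Rv\longrightarrow0. \tag{7}$$
If $g\nmid N+1$, then $r\le g-2$, and the first term vanishes by Lemma 2.

In all cases, the transition from level $N+g$ to level $N$ kills the first term of (7), because $v^{n+1}=0$ at level $N$. So a compatible system with residue zero is zero. Also, all classes of residue $v$ at level $N+g$ have the same image at level $N$, and these images form a compatible system. This proves (a).

### Step 5. Proof of (b)

Every weight in $B$ is at most $2g$. By Lemma 1, $W_{2g}A\subset A$ is therefore a quasi-isomorphism, and $s$ comes from $H^{2g-1}_\Delta(W_{2g}A)$. Since $v$ is invariant and $v\,W_{2g}A\subset W_0A$, the class $\mathcal S=vs$ comes from $V$. So does $\rho(x)$, by definition. By (4), it remains only to check that $\operatorname{res}\mathcal S=(-1)^gv$.

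The sets $\{z_j\ne0\}$ form a subcover of the cover in §2.4. As $\boldsymbol\alpha$ is a basis, $\Pi_{\boldsymbol\alpha}$ contains a single point $\gamma$ of $\mathfrak a$. On this subcover, the class underlying $\mathcal S$ is thus represented by
$$v\,\mathcal G_{\boldsymbol\alpha}\,\Omega=(-1)^g\,v\,\frac{t^\gamma}{t_1\cdots t_g}\;\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_g}{z_g}.$$
The function $e^\ell t^\gamma/(t_1\cdots t_g)$ equals $1$ at $z=0$. So (3) gives $\operatorname{res}\mathcal S=(-1)^gv$. ∎

## 4. Agreement with the conventions of [1]

**The cohomology groups.** Let $A_X\subset A$ be the subcomplex defined by $E_X$. This is the logarithmic Dolbeault complex of [1, §A.1], whose real frame is $e^{-\lambda}(iu)^k$ up to a real change of variables.

The weight filtration there is the décalage of the filtration $\bigoplus_k u^kP_{m+2|k|}E_X$. That filtration is the same in the real frame, since $e^{\pm\lambda}$ preserves it. Multiplication by $\theta$ lowers it by one, so its décalages for $\nabla$ and for $d$ coincide. This gives $W$ in (1). The Hodge filtration is taken in the holomorphic frame $u^k$, as in [1, §3.2]. (Definition A.3 of [1] writes it in the real frame. This is a misprint, since $\nabla$ would not preserve that filtration.)

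Choose a basis $\varepsilon_1,\dots,\varepsilon_{g-1}$ of $\Delta$. Then $H^*_\Delta(A)$ is computed by the Koszul complex
$$\bigoplus_{J\subset\{1,\dots,g-1\}}A[-|J|]$$
of the operators $\varepsilon_j-1$. The complex $M$ of [1, Definition A.7] is the subcomplex $\bigoplus_JA_{X_J}[-|J|]$, for suitable compactifications $X_J$. The Ext group of [1, Definition A.10] is the cohomology of the shifted cone in (2), formed from $M$. This is Beilinson's formula [5], recalled after that definition.

By (H) and (D), each inclusion $A_{X_J}\subset A$ is a quasi-isomorphism, and remains one on $W_0$ and on $F^0W_0$. It is then also one on the real form of $W_0$. Hence the groups and the map $\rho$ are those of [1].

**Ideal classes.** In [1], the group $K_+^\times$ acts on the disjoint union of the punctured tori of all fractional ideals. The stabilizer of each component is $\Delta$. So the equivariant groups are products of ours over representatives $\mathfrak a$ of the narrow class group, and the element $(1,\dots,1)$ defining $\mathbf{pol}$ is the residue $(v_{\mathfrak a})_{\mathfrak a}$.

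An element $y\in K_+^\times$ carries $v_{\mathfrak a}$ to $\mathrm N(y)^{-1}v_{y\mathfrak a}$. To make the normalization independent of the representatives, one replaces $v_{\mathfrak a}$ by $v_{\mathfrak a}/\mathrm N\mathfrak a$ in the definitions of both $\mathbf{pol}$ and $\mathcal S$. The identity between them is unchanged.

**The case $g=1$.** Lemma 1 gives $H^0(W_0A)=\mathbb Cv^N$ and $H^0(F^0W_0A)=0$. So $\ker\rho$ is the real line $\mathbb Cv^N/\mathbb R(2\pi iv)^N$. The finite-level injectivity stated in [1] therefore needs $g\ge2$. The comparison at every level, and the full statement in the limit, hold for $g=1$ by the proof above.
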